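\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=3pt,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setH}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\base}{base}

\title[Coloring arc-connected sets pierced by a line]{A short proof that arc-connected sets pierced by a line are $\chi$-bounded}
\author{Claude}
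\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laso\'n, Micek, Pawlik and Walczak proved that simple families of compact arc-connected sets in the plane pierced by a line have chromatic number bounded in terms of the clique number $\omega$.
We give a short proof of their theorem.
It does not use simplicity, so it covers all outerstring graphs, and it lowers the bound from double exponential to $2^{O(\omega^5)}$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\chi(G)$ be its \emph{chromatic number}, the least number of colors in a vertex coloring that gives adjacent vertices different colors.
Let $\omega(G)$ be its \emph{clique number}, the largest number of pairwise adjacent vertices.
A class of graphs is \emph{$\chi$-bounded} if some function of $\omega$ is an upper bound on $\chi$ throughout the class.
The \emph{intersection graph} of a finite family of sets $\calF$ has the members of $\calF$ as vertices, two of them being adjacent when they have a common point.
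We write $\chi(\calF)$ and $\omega(\calF)$ for the parameters of this graph.

Early examples of $\chi$-bounded geometric classes are axis-parallel rectangles, treated by Asplund and Gr\"unbaum \cite{AG60}, and chords of a circle, treated by Gy\'arf\'as \cite{Gya85}.
Straight-line segments in the plane are not $\chi$-bounded \cite{PKK+14}, so results on general shapes must restrict their position.
A family is \emph{pierced} by a line $L$ if each member meets $L$ in a nonempty segment, possibly a single point.
It is \emph{simple} if every subfamily has arc-connected intersection.
After work of McGuinness \cite{McG96,McG00} and Suk \cite{Suk14} on special cases, Laso\'n, Micek, Pawlik and Walczak \cite{LMPW14} proved that simple families of compact arc-connected sets pierced by a line are $\chi$-bounded, with $\chi=2^{O(2^\omega)}$.
Rok and Walczak \cite{RW19} removed the simplicity assumption by showing that \emph{outerstring graphs}, the intersection graphs of curves in a halfplane with one endpoint on its boundary, satisfy $\chi=2^{O(2^{\omega(\omega-1)/2})}$.
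The $\chi$-boundedness of outerstring graphs can also be derived from the structural theory of string graphs of Chudnovsky, Scott and Seymour \cite{CSS21}.

We prove the following statement, which contains both the theorem of \cite{LMPW14} and that of \cite{RW19}.

\begin{theorem}\label{thm:main}
Every finite family $\calF$ of compact arc-connected sets in the plane pierced by a line satisfies $\chi(\calF)\leq 2^{O(\omega(\calF)^5)}$.
In particular, the class of simple families of this kind is $\chi$-bounded.
\end{theorem}

The proofs in \cite{LMPW14} and \cite{RW19} pass to a subfamily in which each set $Z$ has a neighbor, its support, leading out of the region occupied by the subfamily.
They then need two separate arguments, according to whether the support starts outside or inside that region.
The first case is handled by brackets in \cite{LMPW14} and by bracket systems in \cite{RW19}.
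For the second, \cite{LMPW14} clips the sets, deforms the plane and colors an auxiliary planar graph, while \cite{RW19} develops skeletons and tree-configurations.

Our proof needs neither this distinction nor any of these constructions.
We join an initial part of $Z$ to a piece of its support, obtaining a \emph{wall} that starts at the base of $Z$ wherever the support starts.
Every set then crosses all the walls that start in some segment around its base, called its \emph{range}.
The sets with short ranges have small chromatic number and can be discarded.
After repeating this $\omega^2+1$ times, we pick a clique greedily, one support at a time.

Several ingredients are borrowed.
The use of distance layers goes back to Gy\'arf\'as \cite{Gya85}, and cutting a family into consecutive blocks of prescribed chromatic number to McGuinness \cite{McG96}.
Iterating the layering, and applying Dilworth's theorem to truncated sets, are features of both \cite{LMPW14} and \cite{RW19}, and our walls are modeled on the skeletons of \cite{RW19}.
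The sets of the preceding layer are also cut into pieces in \cite[Section~12]{CSS21}.
What is new is the two-part wall and the argument with ranges.

We know of no earlier single exponential bound, even for simple families.
We have not tried to optimize the exponent.
Polynomial bounds hold for chords of a circle \cite{DM21} and for grounded L-shapes \cite{DKMW23}, and one is conjectured in \cite{DKMW23} for grounded segments.
Our method does not give a polynomial bound.

\section{Topological preliminaries}

Let $\setH=\setR\times[0,+\infty)$.
We call $\setR\times\{0\}$ the \emph{baseline} and order its points from left to right.
We use one standard consequence of the Jordan curve theorem: for points $a<b<c<d$ of the baseline, an arc in $\setH$ from $a$ to $c$ and an arc in $\setH$ from $b$ to $d$ always meet.
We also use Dilworth's theorem \cite{Dil50}: a finite partial order with no antichain of size $k+1$ is a union of $k$ chains.

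Let $U\subset\setH$ be an arc-connected set containing a point $o$ of the baseline.
A \emph{$U$-wall} is an arc-connected set $W\subset\setH\setminus U$ such that $W\cup U$ is arc-connected, together with a distinguished point of $W$, its \emph{foot}, lying on the baseline to the right of $o$.

\begin{lemma}\label{lem:walls}
Let $U$ and $o$ be as above.
\begin{enumerate}
\item If an arc-connected set $A\subset\setH\setminus U$ contains points $a,a'$ of the baseline with $o<a<a'$, then $A$ meets every $U$-wall whose foot lies between $a$ and $a'$.
\item A finite family of $U$-walls with distinct feet, no $k+1$ of which pairwise intersect, can be split into $k$ subfamilies of pairwise disjoint walls.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W$ be such a wall.
An arc in $W\cup U$ from $o$ to the foot of $W$ meets an arc in $A$ from $a$ to $a'$.
The common point is not in $U$, so it is in $W$.

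(ii) Write $W<W'$ if $W$ and $W'$ are disjoint and the foot of $W$ is to the left of the foot of $W'$.
Suppose $W<W'<W''$.
If $W$ met $W''$, then by (i) the set $W\cup W''$ would meet $W'$, which it does not.
So $<$ is a partial order.
Its antichains consist of pairwise intersecting walls, and Dilworth's theorem applies.
\end{proof}

\section{Grounded families}

A \emph{grounded family} is a finite family of compact arc-connected subsets of $\setH$ whose intersections with the baseline are nonempty and pairwise disjoint.

\begin{proposition}\label{prop:main}
There are integers $\xi_k=2^{O(k^5)}$ such that every grounded family $\calF$ with $\omega(\calF)\leq k$ satisfies $\chi(\calF)\leq\xi_k$.
\end{proposition}

Theorem \ref{thm:main} follows by the reduction used in \cite{LMPW14}.
Take the piercing line to be the baseline, and let $k=\omega(\calF)$.
Since interval graphs are perfect, $\calF$ splits into $k$ classes, in each of which the segments on the baseline are pairwise disjoint.
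For $X\in\calF$, the set $X\cap\setH$ is arc-connected, because an arc in $X$ starting in $\setH$ stays there until it reaches the segment of $X$ on the baseline.
So the upper parts of the sets in one class form a grounded family, and so do the reflected lower parts.
Coloring each set by its class and the colors of its two parts gives $\chi(\calF)\leq k\xi_k^2$.

We prove Proposition \ref{prop:main} by induction on $k$, starting with $\xi_1=1$.
From now on, let $k\geq 2$, let $\xi=\xi_{k-1}+1$, and fix a grounded family $\calF$ with $\omega(\calF)\leq k$.
The neighbors of any one member have clique number at most $k-1$, so the induction hypothesis gives the following.
\begin{equation}\label{eq:nbhd}
\text{For every $X\in\calF$, we have }\chi(\{Y\in\calF\colon Y\cap X\neq\emptyset\})\leq\xi.\tag{$*$}
\end{equation}

For each $X\in\calF$, fix a point $\base(X)$ of $X$ on the baseline, its \emph{base}.
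Write $X\prec Y$ if $\base(X)<\base(Y)$.
For subfamilies, $\prec$ means that the relation holds for all their members.
For $\calG\subset\calF$ and a segment $J$ of the baseline, $\calG[J]$ consists of the members of $\calG$ with bases in $J$.

Let $\beta$ be a positive integer.
Adding one set raises the chromatic number by at most one.
So, scanning from the left, we can cut any $\calG\subset\calF$ into consecutive \emph{blocks} $\calB_1\prec\calB_2\prec\cdots$ of chromatic number exactly $\beta$, except that the last may have a smaller one.
If $\chi(\calG)\geq m\beta$, then at least $m$ blocks have chromatic number $\beta$.

All the geometry we need is contained in the next lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:range}
Every $\calG\subset\calF$ with $\chi(\calG)>2\xi$ has a subfamily $\calH$ with $\chi(\calH)\geq\chi(\calG)/(2k^2)$ and the following property.
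Each $X\in\calH$ can be assigned a \emph{support} $S(X)\in\calG$ intersecting $X$, and a \emph{range} $I(X)$, which is a segment of the baseline containing $\base(X)$, so that
\begin{enumerate}
\item if $X\in\calH$ and $Z\in\calH[I(X)]$, then $X$ intersects $Z$ or $S(Z)$;
\item if $X,Y\in\calH$ intersect and $X\prec Y$, then the sets $Z\in\calH$ with $X\prec Z\prec Y$ and $\base(Z)\notin I(X)\cup I(Y)$ have chromatic number at most $\xi$.
\end{enumerate}
\end{lemma}

The point $\base(X)$ divides $I(X)$ into two closed segments, $I^-(X)$ on the left and $I^+(X)$ on the right.
For all but a subfamily of small chromatic number, one of them is long.

\begin{lemma}\label{lem:short}
Let $\calH$ and $I$ be as in Lemma \ref{lem:range}, let $\calH'\subset\calH$, and let $\beta>\xi$ be an integer.
The sets $X\in\calH'$ with $\chi(\calH'[I^-(X)])<\beta$ and $\chi(\calH'[I^+(X)])<\beta$ have chromatic number at most $4\beta$.
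\end{lemma}

\begin{proof}
Cut $\calH'$ into blocks of chromatic number $\beta$.
Suppose that two such sets $X,Y$ intersect and that there are blocks with $X\prec\calB\prec\calB'\prec\calB''\prec Y$.
The range $I(X)$ cannot contain all the bases of $\calB$, and $I(Y)$ cannot contain all the bases of $\calB''$.
Hence both ranges miss all the bases of $\calB'$, contrary to Lemma \ref{lem:range}(ii).
So, when coloring the sets in question, we can use the same $\beta$ colors on every fourth block.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

Put
\[
n=k^2+1,\qquad \beta_j=7^j(2k+3)\xi\quad(0\leq j\leq n),\qquad \xi_k=4^{n^2}\cdot 8n\beta_n.
\]
Then $\xi_k\leq 2^{O(k^4)}(\xi_{k-1}+1)$, which gives $\xi_k=2^{O(k^5)}$.
We assume $\chi(\calF)>\xi_k$ and find $k+1$ pairwise intersecting members of $\calF$.

We first construct families
\[
\calF=\calF_0\supset\calG_1\supset\calF_1\supset\cdots\supset\calG_n\supset\calF_n
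\qquad\text{with}\qquad
\chi(\calF_j)\geq 4^{n(n-j)}\cdot 8n\beta_n.
\]
The family $\calF_j$ will come from Lemma \ref{lem:range} applied to $\calG_j$.
We denote its supports by $S_j(X)$ and its ranges by $I_j(X)$.

Suppose $\calF_{j-1}$ has been constructed.
For $1\leq i<j$, call a set $X\in\calF_{j-1}$ \emph{right-long for $(i,j)$} if
\[
\chi(\calF_{j-1}[I_i^+(X)])\geq\beta_{j-1},
\]
and define \emph{left-long} in the same way using $I_i^-(X)$.
Discard every $X$ that, for some $i<j$, is neither left-long nor right-long.
By Lemma \ref{lem:short}, the discarded sets have chromatic number at most $4n\beta_n\leq\chi(\calF_{j-1})/2$.
Sort the remaining sets into $2^{j-1}$ classes according to the indices $i$ for which they are right-long, and let $\calG_j$ be a class of largest chromatic number.
Then $\chi(\calG_j)\geq\chi(\calF_{j-1})/2^n>2\xi$.
Since $2k^2\leq 2^n$, Lemma \ref{lem:range} yields $\calF_j\subset\calG_j$ with $\chi(\calF_j)\geq\chi(\calF_{j-1})/4^n$, as required.

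\begin{claim}\label{cla:side}
There are a set $A\subset\{1,\ldots,n\}$ of size $k+1$ and a side, left or right, such that for all $i<j$ in $A$, every member of $\calG_j$ is long on that side for $(i,j)$.
\end{claim}

\begin{proof}
Write $i\lhd j$ if $i<j$ and the members of $\calG_j$ are not right-long for $(i,j)$.
In that case they are all left-long.
As $j$ grows, $\calG_j$ and $\calF_{j-1}$ shrink and $\beta_{j-1}$ grows, so $i\lhd j<j'$ implies $i\lhd j'$.
In particular, $\lhd$ is a partial order on $k^2+1$ elements, and it has a chain or an antichain of size $k+1$.
A chain works with the left side, and an antichain with the right side.
\end{proof}

We go through the indices of $A$ in decreasing order and add one set to a clique $\calK$ at each of them.
On reaching $j\in A$, we will have a segment $J$ of the baseline such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(\calF_j[J])\geq\beta_j$;
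\item $K\in\calF_i$ and $J\subset I_i(K)$ for all $K\in\calK$ and all $i\in A$ with $i\leq j$.
\end{enumerate}
At the start, $\calK$ is empty and $J$ is a segment containing all the bases.

Consider the step at $j$.
Let $\beta=\beta_{j-1}$ and $A'=\{i\in A\colon i<j\}$, so that $|\calK|+|A'|=k$.
By (a), the family $\calF_j[J]$ contains blocks $\calB_1\prec\cdots\prec\calB_7$, each of chromatic number $\beta$.
Let $P$ be the last member of $\calB_3$ and $P'$ the first member of $\calB_5$.
Since $\beta>(2k+2)\xi$, by \eqref{eq:nbhd} some $Z\in\calB_4$ is disjoint from all of the following at most $2k+2$ sets:
\[
\text{the members of $\calK$},\qquad P,\ P',\qquad S_i(P),\ S_i(P')\quad(i\in A').
\]
Let $S=S_j(Z)\in\calG_j$.
By (b) and Lemma \ref{lem:range}(i), each member of $\calK$ intersects $Z$ or $S$, and hence it intersects $S$.
Also $S\notin\calK$, because $S$ intersects $Z$.
So we can add $S$ to the clique.

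If $A'$ is empty, the clique now has $k+1$ members.
Otherwise, note that $S\in\calF_{j-1}\subset\calF_i$ for all $i\in A'$.
To restore (a) and (b) at the next index, it is therefore enough to find a segment $J'\subset J$ with
\[
\chi(\calF_{j-1}[J'])\geq\beta\qquad\text{and}\qquad J'\subset I_i(S)\quad\text{for all }i\in A'.
\]

Suppose first that $S\prec\calB_2$, and let $i\in A'$.
By the choice of $Z$ and Lemma \ref{lem:range}(i), the range $I_i(Z)$ does not contain $\base(P)$, so it contains no base of $\calB_3$.
As $\chi(\calB_3)>\xi$, Lemma \ref{lem:range}(ii) applied to $S$ and $Z$ in $\calF_i$ shows that $I_i(S)$ contains a base of $\calB_3$.
It thus contains all the bases of $\calB_2$, and we let $J'$ be their convex hull.
The case $\calB_6\prec S$ is symmetric, with $P'$, $\calB_5$, $\calB_6$ in place of $P$, $\calB_3$, $\calB_2$.

In the remaining case, $\calB_1\prec S\prec\calB_7$.
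Let $J'$ be the shortest segment that starts at $\base(S)$, extends to the side given by Claim \ref{cla:side}, and satisfies $\chi(\calF_{j-1}[J'])\geq\beta$.
The blocks $\calB_1$ and $\calB_7$ show that $J'$ exists and lies in $J$.
By Claim \ref{cla:side}, it lies in $I_i(S)$ for every $i\in A'$.

The procedure thus produces a clique of size $k+1$, contradicting $\omega(\calF)\leq k$.\qed

\section{Proof of Lemma \ref{lem:range}}\label{sec:lemma}

We may assume that the intersection graph of $\calG$ is connected.
Let $R$ be the first member of $\calG$, let $o=\base(R)$, and let $\calD_d$ consist of the members of $\calG$ at distance $d$ from $R$ in this graph.
Distinct layers of the same parity have no edges between them, so $\chi(\calD_d)\geq\chi(\calG)/2>\xi$ for some $d$.
By \eqref{eq:nbhd}, we have $d\geq 2$.
Put
\[
U=\bigcup(\calD_0\cup\cdots\cup\calD_{d-2}),\qquad V=U\cup\bigcup\calD_{d-1}.
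\]
Both sets are compact and arc-connected, and both contain $o$.
Every member of $\calD_d$ avoids $U$ and meets $V$, and its base lies outside $V$ and to the right of $o$.

For $Z\in\calD_d$, follow an arc in $Z$ from $\base(Z)$ to its first point $e(Z)$ in $V$.
The part $T(Z)$ of this arc strictly before $e(Z)$ is a $V$-wall with foot $\base(Z)$.
Since $T(Z)\subset Z$, no $k+1$ of these walls pairwise intersect.
By Lemma \ref{lem:walls}(ii), there is $\calD\subset\calD_d$ with $\chi(\calD)\geq\chi(\calD_d)/k$ such that the sets $T(Z)$, $Z\in\calD$, are pairwise disjoint.

For $Z\in\calD$, choose a support $S(Z)\in\calD_{d-1}$ containing $e(Z)$.
Let $Q(Z)$ be the arc-connected component of $S(Z)\setminus U$ containing $e(Z)$, and put
\[
W(Z)=T(Z)\cup Q(Z)\subset Z\cup S(Z).
\]
The set $S(Z)$ meets $U$, and an arc in $S(Z)$ starting at $e(Z)$ stays in $Q(Z)$ until its first point in $U$.
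Hence $W(Z)$ is a $U$-wall with foot $\base(Z)$.

Call $Z,Z'\in\calD$ \emph{equivalent} if $S(Z)=S(Z')$ and $Q(Z)=Q(Z')$.
The sets $T(Z)$ avoid $V$ and one another, so $W(Z)\cap W(Z')=Q(Z)\cap Q(Z')$ for $Z\neq Z'$.
Consequently, whether the walls of two inequivalent members meet depends only on their classes.
If they do meet, then the two supports intersect and are distinct, as different components of one set are disjoint.
Thus, among the walls of one representative from each class, no $k+1$ pairwise intersect.
By Lemma \ref{lem:walls}(ii), the classes can be split into $k$ groups so that walls from different classes of one group are disjoint.
Let $\calH$ be the union of the classes in a group, chosen to maximize the chromatic number.
Then $\chi(\calH)\geq\chi(\calG)/(2k^2)$, and
\begin{equation}\label{eq:same}
\text{if $Z,Z'\in\calH$ and $W(Z)\cap W(Z')\neq\emptyset$, then $S(Z)=S(Z')$.}\tag{$**$}
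\end{equation}

Every $X\in\calH$ meets its own wall.
Take the longest run of consecutive members $Z$ of $\calH$ that includes $X$ and in which $X$ meets every $W(Z)$.
Let $I(X)$ be the convex hull of their bases.
Property (i) holds because $W(Z)\subset Z\cup S(Z)$.

For (ii), let $X\prec Y$ be intersecting members of $\calH$, and let $\calM$ consist of the members of $\calH$ between them with bases outside $I(X)\cup I(Y)$.
We may assume $\calM\neq\emptyset$.
Let $Z$ and $Z'$ be its first and last members.
By the maximality of the runs, $X$ misses $W(Z)$ and $Y$ misses $W(Z')$.
We now apply Lemma \ref{lem:walls}(i) three times.
First, $X\cup Y$ meets $W(Z')$, so $X$ meets $W(Z')$, and in particular $Z\prec Z'$.
Second, $X\cup W(Z')$ meets $W(Z)$, so $W(Z')$ meets $W(Z)$.
Third, $W(Z)\cup W(Z')$ meets the wall of every member of $\calM$ between $Z$ and $Z'$.
By \eqref{eq:same}, all members of $\calM$ have the same support, so $\chi(\calM)\leq\xi$ by \eqref{eq:nbhd}.\qed

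\end{document}
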